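\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newtheorem{myLemma}{Lemma}
\newtheorem{myTheorem}{Theorem}
\newcommand{\myProof}{\noindent \emph{Proof}.\ }
\newcommand{\myEnd}{\hfill$\square$\medskip}
\newcommand{\Eq}[1]{Equation ({\bf \ref{#1}})}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The classical limit of structure constants]
{The classical limit of partial domain wall partition functions and of
structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider partial domain wall partition functions whose rapidities are
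the Bethe roots of one or two eigenstates of the Heisenberg chain, in the
limit in which the roots grow with the length of the chain. We prove the
dilogarithm formula of Gromov, Sever, Vieira and Kostov for almost every
twist, in the sense of $L^1$ convergence, with no assumption on how the
roots condense. The contour in that formula is replaced by the real line.
We obtain the exponential rate of the norm of a Bethe state, and we show
that tree-level structure constants in $\mathcal N=4$ SYM are at most
$\exp(-\frac L2\int\delta\,dx+o(L))$, where $\delta(x)$ is the amount by
which the three quasi-momenta violate the triangle inequalities of
$SU(2)$. The bound is attained after averaging over an arbitrarily small
twist.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

At weak coupling, three-point functions in $\mathcal N=4$ supersymmetric
Yang-Mills theory are overlaps of eigenstates of spin chains \cite{E1}.
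The eigenstates that can be compared with classical strings are those
whose Bethe roots grow in proportion to the length of the chain
\cite{sutherland, KMMZ}. A main use of determinant expressions for
overlaps is to evaluate them on such states.

\subsection{The classical limit}
In the $SU(2)$ sector, overlaps and norms are {\it partial domain wall
partition functions}, pDWPF's \cite{FW, KM}. Foda and Wheeler end their
study of these objects by recalling that, in the classical limit, a pDWPF
is expected to be the exponential of a contour integral of a dilogarithm.
The purpose of this work is to prove this, and to evaluate the integrals
that enter structure constants.

The outcome is elementary. Each of the three operators has a
quasi-momentum, which for real $x$ is an angle $p_j(x)\in[0,\pi]$. Set
\begin{equation}
\label{defect}
\delta=\max\{0,\ p_1-p_2-p_3,\ p_2-p_3-p_1,\ p_3-p_1-p_2,\
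p_1+p_2+p_3-2\pi\}
\end{equation}
This vanishes if and only if there are three matrices in $SU(2)$, with
eigenvalues $e^{\pm ip_j}$, whose product is the identity \cite{JW}. We
show that the normalized structure constant obeys
\[
\limsup_{L\to\infty}\frac1L\log C\leq-\frac12\int_\RR\delta(x)\,dx
\]
and that an arbitrarily small generic twist turns this into an equality.
Thus the exponent measures the failure of the classical monodromy relation
on the real line.

\subsection{A brief history of the classical limit}
Gromov, Sever and Vieira \cite{GSV} found the dilogarithm formula for one
non-BPS operator. Starting from Foda's determinant \cite{F}, Kostov
extended it to three non-BPS operators \cite{K1, K2}, and Kostov and
Matsuo \cite{KM} showed that Slavnov's scalar product \cite{slavnov} is
itself a pDWPF. The formula was derived again from a Fredholm determinant
in \cite{BK}, from the hexagon approach \cite{BKV} in \cite{JKKS}, and
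from the classical monodromy relation in \cite{KKN}.

These derivations assume that the roots condense on smooth cuts, and they
do not estimate the errors. The contour must surround the cuts and avoid
the singularities of the dilogarithm, which may lie on other sheets. The
roots can also form condensates \cite{BBG}. We know of no earlier proof,
and we have not seen the real-line formulae of Section {\bf \ref{s2}}
elsewhere. Rigorous results on pDWPF's with homogeneous weights, which is
a different limit, are in \cite{BL, MP}.

Our proof trades the Bethe roots for the eigenvalues of all fused transfer
matrices, which are polynomials and are controlled by operator norms. The
resulting sum over fusion levels resembles the sum over mirror bound
states in \cite{BKV, JKKS}. The step from a finite determinant to a
Fredholm determinant uses Jacobi's identity for complementary minors, as
in the known proofs of the Borodin-Okounkov formula \cite{BO}.

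\subsection{Outline of contents}
In Section {\bf \ref{s1}}, we collect definitions and the known identities
that we use. In Section {\bf \ref{s2}}, we state three theorems. In
Section {\bf \ref{s3}}, we write an on-shell pDWPF as a Fredholm
determinant on the real line, and in Section {\bf \ref{s4}}, we estimate
its kernel. In Section {\bf \ref{s5}}, we bound the determinant from
above, and show that the bound is attained. In Section {\bf \ref{s6}}, we
remove the twist from the norm. In Section {\bf \ref{s7}}, we evaluate the
integrals and compare with the contour formula. Section {\bf \ref{s8}}
contains remarks.

\subsection{Glossary of frequently used notation}
$\{u\}$ and $\{v\}$ are sets of Bethe roots, while $\{z\}$ and $\{w\}$ are
free. $L$ is the large parameter and $\kappa$ is the twist. $D$ is the
shift, $(D\psi)(z)=\psi(z-i)$. $\chi_k(p)=\sin((k+1)p)/\sin p$. Sums and
products over $\pm\pm$ have four terms. $c_1,c_2,\dots$ are positive
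constants that do not depend on $L$.

\section{Bethe states and partial domain wall partition functions}
\label{s1}

\subsection{The chain}
On $N$ sites, let $B(z)$ be the upper right entry of the monodromy matrix
$\prod_{a=1}^N(z+\frac i2\vec\sigma_0\cdot\vec\sigma_a)$, divided by
$(z+i/2)^N$. These operators commute with each other and with $S^-$, and
they are components of $SU(2)$ triplets. If $|0\rangle$ has all spins up,
the vectors $B(z_1)\cdots B(z_n)|0\rangle$ span the $n$-magnon sector,
because the chain is an irreducible Yangian module \cite{CP}.

\subsection{Bethe states}
A {\it Bethe state} is a set $\{u\}$ of $n\leq N/2$ distinct numbers,
closed under complex conjugation and different from $\pm i/2$, such that
$|u\rangle=\prod_jB(u_j)|0\rangle\neq0$ and
\[
t(z)=\frac{(z+i/2)^NQ(z-i)+(z-i/2)^NQ(z+i)}{Q(z)},\qquad
Q(z)=\prod_j(z-u_j)
\]
is a polynomial. Then $|u\rangle$ is a highest weight vector of spin
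$\rho/2$, where $\rho=N-2n$. The empty set is allowed.

\subsection{The twisted pDWPF}
For $n$ rapidities $\{z\}$ and $\ell$ vertical lines, set
$f(z)=\big((z-i/2)/(z+i/2)\big)^\ell$ and
\begin{align}
\label{Z}
Z_\ell(\{z\};\kappa)
&=\frac{\det\big(z_j^{k-1}-\kappa f(z_j)(z_j+i)^{k-1}\big)}
{\det\big(z_j^{k-1}\big)}\\
&=\sum_{\alpha\subset\{z\}}(-\kappa)^{|\alpha|}\prod_{z\in\alpha}f(z)
\prod_{z\in\alpha,\,z'\notin\alpha}\frac{z-z'+i}{z-z'}\nonumber
\end{align}
Coincident rapidities are understood as limits. At $\kappa=1$ this is the
pDWPF in Kostov's form \cite[Section 3]{FW}, that is, on $\ell$ sites,
\begin{equation}
\label{pdw}
Z_\ell(\{z\};1)=\langle0|e^{S^+}B(z_1)\cdots B(z_n)|0\rangle
\end{equation}
If $\{z\}$ is closed under conjugation, replacing $\alpha$ by its
complement gives
\begin{equation}
\label{reflection}
|Z_\ell(\{z\};\kappa)|=|\kappa|^n\,|Z_\ell(\{z\};1/\bar\kappa)|
\end{equation}

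\subsection{The dual determinant}
For finite sets $X$ and $Y$, let $g(x,y)=(x-y)/(x-y+i)$. The rational case
of the Kajihara-Noumi identity \cite{KN} is
\begin{multline*}
\sum_{\alpha\subset X}(-\kappa)^{|\alpha|}
\prod_{x\in\alpha,\,y\in Y}g(x,y)
\prod_{x\in\alpha,\,x'\notin\alpha}\frac1{g(x,x')}\\
=(1-\kappa)^{|X|-|Y|}\sum_{\beta\subset Y}(-\kappa)^{|\beta|}
\prod_{x\in X,\,y\in\beta}g(x,y)
\prod_{y\in\beta,\,y'\notin\beta}\frac1{g(y',y)}
\end{multline*}
We write the second sum as a determinant, as in \Eq{Z}, and send every $y$
to $i/2$. Let $\cP$ be the span of $z^{-1},\dots,z^{-\ell}$, let $\Pol$
take the polar part at $z=0$, and let $Q$ be the monic polynomial whose
roots are the rapidities. The result is
\begin{equation}
\label{dual}
Z_\ell=(1-\kappa)^{n-\ell}\det{}_{\cP}(1-\kappa K),\qquad
K\psi=\Pol\left[\Big(\frac{z-i}z\Big)^\ell\frac{Q(z+i/2)}{Q(z-i/2)}\,
D\psi\right]
\end{equation}

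\subsection{Scalar products and norms}
Following \cite{KM}, for a Bethe state with $n$ roots on $N$ sites there
is a constant $\epsilon_u$ of modulus one such that
\begin{equation}
\label{km}
\langle u|B(z_1)\cdots B(z_n)|0\rangle=\epsilon_u\,Z_N(\{u\}\cup\{z\};1)
\end{equation}
In particular, $\langle u|u\rangle=|Z_N(\{u\}\cup\{u\};1)|$.

\subsection{Structure constants}
Take Bethe states $\{u\}$ and $\{v\}$, with $n_1$ and $n_2$ roots, on
$L_1$ and $L_2$ sites, joined along $\ell\leq\min(L_1,L_2)$ sites. The
remaining $L_3=L_1+L_2-2\ell$ sites are joined to a BPS operator. Set
$n=n_1+n_2$, and
\begin{gather*}
\rho_1=L_1-2n_1,\qquad\rho_2=L_2-2n_2,\qquad\rho_3=L_3\\
m_{12}=\ell-n,\quad m_{13}=\rho_1-m_{12},\quad m_{23}=\rho_2-m_{12},\quad
m=m_{12}+m_{13}+m_{23}
\end{gather*}
The selection rule for three spins $\rho_j/2$ is that all $m_{jk}\geq0$.
We define
\begin{equation}
\label{C}
C(\kappa)=\Theta^{1/2}\,
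\frac{|Z_\ell(\{u\}\cup\{v\};\kappa)|}
{\sqrt{\langle u|u\rangle\langle v|v\rangle}},\qquad
\Theta=\frac{(m+1)!\,m_{12}!\,m_{13}!\,m_{23}!}{\rho_1!\,\rho_2!\,\rho_3!}
\end{equation}
Then $C(1)$ is the structure constant, with the $SU(2)$-invariant tensor
normalized to one. Up to explicit normalizations, the structure constants
of three non-BPS operators in \cite{E1} are products of two such
expressions \cite{F, K2, KM}. The pDWPF of a single Bethe state is the
case $\{v\}=\emptyset$, $L_2=\ell$.

\subsection{Fused transfer matrices}
Let $\vec J$ be an auxiliary spin $k/2$. On a Bethe state, the operator
$\tr_J\prod_{a=1}^N(w+i\vec J\cdot\vec\sigma_a)$ has the polynomial
eigenvalue \cite{KNS}
\begin{equation}
\label{Tk}
t_k(w)=\sum_{j=0}^k\big(w+i(\tfrac k2-j)\big)^N
\frac{Q(w+i\frac{k+1}2)\,Q(w-i\frac{k+1}2)}
{Q(w+i(\frac{k+1}2-j))\,Q(w+i(\frac{k-1}2-j))}
\end{equation}
and $t_1=t$. We put $\tau_k(z)=t_k(z-ik/2)/(z-ik)^N$. \Eq{Tk} says that
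\begin{gather}
\label{generating}
\sum_{k\geq0}\kappa^k\tau_kD^k=(1-\kappa eD)^{-1}(1-\kappa e'D)^{-1}\\
e(z)=\frac{Q(z+i/2)}{Q(z-i/2)},\qquad
e'(z)=\Big(\frac z{z-i}\Big)^N\frac{Q(z-3i/2)}{Q(z-i/2)}\nonumber
\end{gather}
Hence $\tau_1=e+O(z^N)$ at $z=0$, and for $k\geq2$,
\begin{equation}
\label{fusion}
\tau_k(z)=\tau_1(z)\tau_{k-1}(z-i)
-\Big(\frac z{z-i}\Big)^N\tau_{k-2}(z-2i)
\end{equation}

\section{Three limits}
\label{s2}

\subsection{Assumptions}
We take a sequence of data as in \Eq{C}, indexed by $L\to\infty$, with the
following properties.
\begin{enumerate}
\item[{\bf A.}] $L_j/L$, $n_j/L$ and $\ell/L$ converge, and all
$m_{jk}\geq0$. The limits $r_j=\lim\rho_j/L$ satisfy $r_1,r_2>0$.
\item[{\bf B.}] All roots lie in $R^{-1}L\leq|z|\leq RL$, for a fixed $R$.
\item[{\bf C.}] For $j=1,2$ and real $x\neq0$, the ratio
$t^{(j)}(Lx)/2(Lx)^{L_j}$ converges, where $t^{(j)}$ is the polynomial $t$
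of state $j$.
\end{enumerate}
Property {\bf C} can always be arranged by passing to a subsequence, since
the ratio is holomorphic and at most $e^{c_1/|x|}$ in modulus. The limit
lies in $[-1,1]$, by \Eq{norm-bound} below. We call it $\cos p_j(x)$, with
$p_j\in[0,\pi]$. We also set $p_j^0=r_j/2x$ and $p_3=p_3^0$. Nothing else
is assumed about the roots.

\subsection{The pDWPF}
For $|\kappa|\leq1$, define
\begin{equation}
\label{V}
V(\kappa)=\re\int_\RR\frac{dx}{2\pi}\sum_{\pm\pm}
\Big[\Li_2\big(\kappa e^{i(p_3\pm p_1\pm p_2)}\big)
-\Li_2\big(\kappa e^{i(p_3\pm p_1^0\pm p_2^0)}\big)\Big]
\end{equation}
and write $Z(\kappa)=Z_\ell(\{u\}\cup\{v\};\kappa)$.

\begin{myTheorem}
\label{thm1}
$V$ is continuous on the closed unit disc and harmonic inside it.
Moreover,
\begin{enumerate}
\item[{\bf 1.}] $\frac1L\log|Z(\kappa)|\leq V(\kappa)+o(1)$, uniformly for
$|\kappa|\leq1$,
\item[{\bf 2.}] $\frac1L\log|Z|\to V$ in $L^1$ on every circle
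$|\kappa|=r$, $0<r\leq1$,
\item[{\bf 3.}] every neighbourhood of the unit circle contains all but
$o(L)$ zeros of $Z$.
\end{enumerate}
\end{myTheorem}

\subsection{The norm}
In the next two statements, every angle is replaced by its distance to
$2\pi\mathbb Z$, so that it lies in $[0,\pi]$.

\begin{myTheorem}
\label{thm2}
\[
\lim_{L\to\infty}\frac1L\log\langle u|u\rangle
=\frac1\pi\int_\RR\big[p_1^0(\pi-p_1^0)-p_1(\pi-p_1)\big]dx
\]
\end{myTheorem}

\subsection{The structure constant}

\begin{myTheorem}
\label{thm3}
With $\delta$ as in \Eq{defect},
\[
\limsup_{L\to\infty}\frac{\log C(1)}L\leq-\frac12\int_\RR\delta(x)\,dx
=\lim_{\varepsilon\to0}\,\lim_{L\to\infty}\frac1{2\varepsilon}
\int_{-\varepsilon}^\varepsilon\frac{\log C(e^{i\theta})}L\,d\theta
\]
\end{myTheorem}

\section{A Fredholm determinant on the real line}
\label{s3}

\subsection{The Hardy space}
Let $H$ be the Hardy space of the lower half-plane. We identify it with
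$L^2(0,\infty)$ through
$\psi(z)=(2\pi)^{-1/2}\int_0^\infty\hat\psi(\omega)e^{-i\omega z}d\omega$,
so that $D$ multiplies by $e^{-\omega}$. For $a>0$, let
$A_a:H\to L^2(\RR)$ send $\psi$ to $\psi(\cdot-ia/2)$. If
$\xi\in L^1(\RR)$, then $A_a^*\xi A_b$ is trace class, and
\begin{equation}
\label{trace}
\tr A_a^*\xi A_b=\frac1{\pi(a+b)}\int_\RR\xi(w)\,dw,\qquad
\big\||\xi|^{1/2}A_a\big\|_2^2=\frac{\|\xi\|_{L^1}}{2\pi a}
\end{equation}
Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt
norms.

\subsection{Difference operators}
Call a rational function $\xi$ {\it admissible} if it is bounded at
infinity, its poles lie in $\{0,i,2i,\dots\}$, and its pole at $0$ has
order at most $\ell$. For $k\geq1$, the operator $\xi D^k$ then acts on
$\cP\oplus H$. A product of such operators is again of this form. Let
$\Pi=1-\Pol$ be the projection on $H$. By Cauchy's formula,
\begin{equation}
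\label{cauchy}
\Pi\,\xi D^k\big|_H=A_{2a}^*\,\xi(\cdot+ia)\,A_{2k-2a}
\end{equation}
for any $0<a<k$ such that $\xi$ has no pole in $0<\im z\leq a$.

\subsection{The kernel}
Let $\tau_k^{(1)}$ and $\tau_k^{(2)}$ belong to $\{u\}$ and $\{v\}$, and
set
\[
\phi_k(z)=\Big(\frac{z-ik}z\Big)^\ell\tau_k^{(1)}(z)\,\tau_k^{(2)}(z),
\qquad\cT=\sum_{k\geq0}\kappa^k\phi_kD^k,\qquad T=\Pi\cT\big|_H
\]
The only poles of $\phi_k$ are $0$ and $ik$. With
$\varphi_k(w)=\phi_k(w+ik/2)$, \Eq{cauchy} gives
\begin{equation}
\label{T}
T=1+\sum_{k\geq1}\kappa^kA_k^*\varphi_kA_k,\qquad
\varphi_k(w)=\frac{t_k^{(1)}(w)\,t_k^{(2)}(w)}
{(w+ik/2)^\ell\,(w-ik/2)^{L_1+L_2-\ell}}
\end{equation}

\subsection{A reference operator}
Let $\phi_k^0$, $\varphi_k^0$, $\cT_0$ and $T_0$ be the same objects for
two empty states, with $(L_1,L_2,\ell)$ replaced by $(L_3,0,0)$. Since
$t_k(w)=(k+1)w^N(1+O(w^{-2}))$, both $\varphi_k$ and $\varphi_k^0$ equal
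$(k+1)^2(1+ikL_3/2w)+O(w^{-2})$ at infinity. The functions $\phi_k^0$ are
regular at $0$, so $\cT_0$ preserves $H$.

Set $E=(z/(z-i))^{L_3}$, which is bounded by $1$ in the lower half-plane.
From \Eq{generating},
\begin{align*}
T_0&=\partial_\kappa\big[\kappa(1-\kappa D)^{-1}(1-\kappa ED)^{-1}\big]\\
&=(1-\kappa D)^{-1}\big[(1-\kappa D)^{-1}+(1-\kappa ED)^{-1}-1\big]
(1-\kappa ED)^{-1}
\end{align*}
If $\|Y\|\leq1-\eta$, then $\re(1-Y)^{-1}\geq1/(2-\eta)$. Hence the last
bracket has real part at least $\eta/2$, and
\begin{equation}
\label{inverse}
\|T_0^{-1}\|\leq8/\eta,\qquad|\kappa|\leq1-\eta
\end{equation}

\subsection{The determinant identity}

\begin{myLemma}
\label{lem1}
For $|\kappa|<1$,
$\ Z(\kappa)=(1-\kappa)^{n-\ell}\det{}_H\big(T_0^{-1}T\big)$.
\end{myLemma}

\myProof
For fixed $L$, \Eq{norm-bound} below and the expansion at infinity show
that $\|\varphi_k-\varphi_k^0\|_{L^1}$ grows at most polynomially in $k$.
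So $T-T_0$ is trace class and holomorphic in the disc, and it is enough to
prove the identity for formal series in $\kappa$.

Let $\cX=\cT\cT_0^{-1}=1+\sum_k\kappa^k\xi_kD^k$. The $\xi_k$ are
admissible and $O(z^{-2})$, and $\Pi\cX|_H=TT_0^{-1}$. Consider any
admissible $\xi=O(z^{-2})$. By Equations ({\bf \ref{trace}}) and
({\bf \ref{cauchy}}), closing the contour downwards, the $H$-block of
$\xi D^k$ has trace $-\frac ik\Res_0\xi$. Its $\cP$-block has trace
\[
\sum_{a\geq0}\Res_0\frac{z^a\,\xi(z)}{(z-ik)^{a+1}}=\frac ik\Res_0\xi
\]
The two cancel. Every coefficient of $\log\cX$ is of this form, so
$\det\cX=1$ on $\cP\oplus H$. Jacobi's identity then gives
\[
\det{}_H\big(TT_0^{-1}\big)=\det{}_\cP\big(\Pol\cX^{-1}\big|_\cP\big)
\]

Now let $\cG=(1-\kappa\phi_1D)\cT$. Its coefficients are
$\phi_k(z)-\phi_1(z)\phi_{k-1}(z-i)$. They are regular at $0$, by
\Eq{fusion} and because $\ell\leq\min(L_1,L_2)$. Therefore
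$\cT_0\cG^{-1}-1$ maps $\cP\oplus H$ into $H$. Since
$\cX^{-1}=\cT_0\cG^{-1}(1-\kappa\phi_1D)$, we get
$\Pol\cX^{-1}|_\cP=1-\kappa\Pol\phi_1D$. Finally,
$\tau_1^{(j)}=e^{(j)}+O(z^{L_j})$, so $\Pol\phi_1D$ is the operator $K$ of
\Eq{dual}.
\myEnd

\section{Estimates for the kernel}
\label{s4}

\subsection{Conventions}
From now on $\eta=L^{-c}$, where $c>0$ is a small constant that is fixed
in Subsection {\bf \ref{ss-choice}}. We write $X\lesssim Y$ if
$X\leq\eta^{-b}Y$ for large $L$, with an absolute constant $b$. For real
$w$ and $j=1,2$, let $\cos\vartheta_j(w)$ be the point of $[-1,1]$ nearest
to $t^{(j)}(w)/2w^{L_j}$, with $\vartheta_j\in[0,\pi]$. Set
$\vartheta_j^0=\rho_j/2w$ and $\vartheta_3=L_3/2w$.

\subsection{An operator bound}
The matrix $i\vec J\cdot\vec\sigma$ is anti-Hermitian, with eigenvalues
$ik/2$ and $-i(k/2+1)$. Hence, for real $w$ and $k\geq1$,
\begin{equation}
\label{norm-bound}
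\frac{|t_k(w)|}{|w+ik/2|^N}\leq(k+1)\exp\Big(\frac{4Nk}{w^2+k^2}\Big)
\end{equation}

\subsection{Uniform and classical estimates}

\begin{myLemma}
\label{lem2}
For large $L$, all real $w$ and all $k\geq1$,
\begin{equation}
\label{uniform}
|\varphi_k|,|\varphi_k^0|\leq(k+1)^2e^{\eta k/4},\qquad
|\varphi_k-\varphi_k^0|\leq c_2k^4e^{\eta k/4}\min(1,L^2/w^2)
\end{equation}
If $|w|\geq\frac12L^{7/8}$ and $k\leq\eta^{-2}$, then
\begin{equation}
\label{classical}
|\varphi_k'(w)|\lesssim L^{-3/4},\qquad
\big|\varphi_k(w)-\chi_k(\vartheta_1)\chi_k(\vartheta_2)e^{ik\vartheta_3}\big|
\lesssim L^{-3/4}
\end{equation}
The same holds for $\varphi_k^0$, with $(\vartheta_1,\vartheta_2)$
replaced by $(\vartheta_3,0)$.
\end{myLemma}

\myProof
We claim that the left side of \Eq{norm-bound} is at most
$(k+1)e^{\eta k/8}$. This is clear if $w^2+k^2\geq32N/\eta$. Otherwise,
$|w|$ and $k$ are $O((L/\eta)^{1/2})$, and we use \Eq{Tk}. Since $Q$ is
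real, the first-order term of $\log Q(w+ia)$ in $a$ is imaginary. By
property {\bf B}, $\log|Q(w+ia)/Q(w)|=O(a^2/L)$ for $|a|\leq k+1$. Also
$|w+i(k/2-j)|\leq|w+ik/2|$. So each of the $k+1$ terms contributes at most
$e^{O(k^2/L)}\leq e^{\eta k/8}$, provided $c<1/3$. This proves the claim,
and the first bound in \Eq{uniform}.

The second bound follows from the first when $|w|\leq kL$. When
$|w|\geq kL$, expand the $O(L)$ factors of the transfer matrices, each of
which is $1+O(k/w)$. The terms of order $0$ and $1$ cancel in
$\varphi_k-\varphi_k^0$, and the remainder is $O(k^4L^2/w^2)$.

For \Eq{classical}, take $|z-w|\leq2\eta^{-2}$. Then $\tau_k(z)$ is an
eigenvalue of the trace of a product of $N$ normal matrices, each with
eigenvalues $z/(z-ik)$ and $(z-ik-i)/(z-ik)$. Their norms exceed $1$ by an
amount $\lesssim w^{-2}$, and their derivatives are $\lesssim w^{-2}$.
Hence $|\tau_k|\leq2(k+1)$ and $|\tau_k'|\lesssim L/w^2\lesssim L^{-3/4}$.
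We may therefore set every argument in \Eq{fusion} equal to $w$. For state
$j$, with $\beta=L_j/2w$, this gives
\[
\tau_k=2e^{i\beta}\cos\vartheta_j\ \tau_{k-1}-e^{2i\beta}\tau_{k-2}
\]
up to an error $\lesssim L^{-3/4}$. The solutions of this recursion grow
at most linearly. So $\tau_k=e^{ik\beta}\chi_k(\vartheta_j)$ with an error
of the same order. The factor $((z-ik)/z)^\ell$ is $e^{-ik\ell/w}$ to the
same accuracy, and its derivative is $\lesssim L^{-3/4}$.
\myEnd

\section{An upper bound that is attained}
\label{s5}

\subsection{The symbol}
Throughout this section, $|\kappa|\leq1-\eta$ unless stated otherwise.
With $y=\kappa e^{-\omega+i\vartheta_3}$, set
\[
\sigma(w,\omega)=\sum_{k\geq0}\chi_k(\vartheta_1)\chi_k(\vartheta_2)y^k
=\frac{1-y^2}{\prod_{\pm\pm}(1-ye^{i(\pm\vartheta_1\pm\vartheta_2)})}
\]
and let $\sigma_0$ be the same function at
$(\vartheta_1,\vartheta_2)=(\vartheta_3,0)$. Both functions and their
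reciprocals are $\lesssim1$. The integral
$\int_0^\infty\log(\sigma/\sigma_0)\,d\omega$ equals
\[
G(\vartheta_1,\vartheta_2)
=\sum_{\pm\pm}\Li_2\big(\kappa e^{i(\vartheta_3\pm\vartheta_1\pm\vartheta_2)}\big)
-2\Li_2(\kappa)-2\Li_2\big(\kappa e^{2i\vartheta_3}\big)
\]
Let $W=\{w\in\RR:L^{7/8}\leq|w|\leq L^{17/16}\}$.

\subsection{Hadamard's inequality}

\begin{myLemma}
\label{lem3}
There is an error term $\mathcal E\lesssim L^{31/32}$ such that
\[
\log|\det T_0^{-1}T|\leq
\re\int_W\frac{dw}{2\pi}\,G(\vartheta_1,\vartheta_2)+\mathcal E
\]
\end{myLemma}

\myProof
Let $h=L^{-1/2}$, $\omega_a=ah$ and $w_b=2\pi b/h$. The functions
\[
\hat e_{ab}(\omega)=h^{-1/2}e^{i\omega w_b}\,
\mathbf 1_{[\omega_a,\omega_{a+1}]}(\omega),\qquad a\geq0,\quad
b\in\mathbb Z
\]
form an orthonormal basis of $H$. Call $(a,b)$ {\it inner} if
$\omega_a\leq\log^2L$ and $|w_b|\leq L^{17/16}$, and let $P$ project on
the span of the other basis vectors. With $M=T_0^{-1}T$, the
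Hadamard-Fischer inequality gives
\[
\log|\det M|\leq\sum_{\rm inner}\log\|Me_{ab}\|+\|(M-1)P\|_1
\]

We start with the last term. Let $N_k(w)$ be the sum of
$|A_ke_{ab}(w)|^2$ over the pairs that are not inner. By Parseval's
identity, $N_k\leq1/2\pi$, and the pairs with $\omega_a>\log^2L$
contribute at most $e^{-\log^2L}$. Integration by parts gives
$|A_ke_{ab}(w)|^2\leq e^{-k\omega_a}/h(w-w_b)^2$. Hence
$N_k(w)=O(L^{-1/2})$ for $|w|\leq\frac12L^{17/16}$. Put
$\psi_k=\varphi_k-\varphi_k^0$. From Equations ({\bf \ref{trace}}),
({\bf \ref{inverse}}) and ({\bf \ref{uniform}}),
\[
\|(M-1)P\|_1\leq\frac8\eta\sum_k|\kappa|^k\,\|\psi_k\|_{L^1}^{1/2}
\Big(\int|\psi_k|N_k\,dw\Big)^{1/2}\lesssim L^{1/2}L^{15/32}
\]

Next, take an inner pair with $w_b\in W$. By \Eq{uniform}, the terms with
$k>\eta^{-2}$ in $T$ and $\sigma$ are smaller than any power of $L$. For
the other terms, $\|A_ke_{ab}-e^{-k\omega_a/2}e_{ab}\|\leq kh$, and by
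Lemma {\bf \ref{lem2}},
\[
|\varphi_k(w)-\varphi_k(w_b)|\lesssim\min(1,L^{-3/4}|w-w_b|),\qquad
|e_{ab}(w)|^2\leq\frac1{h(w-w_b)^2}
\]
So $\|(\varphi_k-\varphi_k(w_b))e_{ab}\|^2\lesssim L^{-1/4}$, and
$\|(T-\sigma)e_{ab}\|\lesssim L^{-1/8}$, where $\sigma$ is evaluated at
$(w_b,\omega_a)$. The same holds for $T_0$ and $\sigma_0$. Since
\[
\Big(M-\frac\sigma{\sigma_0}\Big)e_{ab}
=T_0^{-1}\Big[(T-\sigma)-\frac\sigma{\sigma_0}(T_0-\sigma_0)\Big]e_{ab}
\]
$\log\|Me_{ab}\|$ differs from $\log|\sigma/\sigma_0|$ by an amount
$\lesssim L^{-1/8}$. There are $O(L^{17/16}\log^2L)$ such pairs, so the
total error is $\lesssim L^{15/16}$.

Each pair occupies a cell of area $2\pi$ in the $(w,\omega)$ plane. The
function $\log|\sigma/\sigma_0|$ is smooth in $\cos\vartheta_1$,
$\cos\vartheta_2$, $\vartheta_3$ and $\omega$, so it varies by
$\lesssim L^{-1/4}$ on a cell. It is negligible for $\omega>\log^2L$.
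Hence the sum may be replaced by the stated integral. The remaining inner
pairs have $|w_b|<L^{7/8}$. They number $O(L^{7/8}\log^2L)$, and
$\|M\|\lesssim1$.
\myEnd

\subsection{Subtracting the vacuum}
\label{ss-choice}
At $(\vartheta_1^0,\vartheta_2^0)$, the four angles in $G$ are $m/w$,
$m_{13}/w$, $m_{23}/w$ and $-m_{12}/w$. Expanding in $\kappa$ and using
$\int_\RR(\cos(a/w)-1)\,dw=-\pi|a|$, we obtain
\[
\int_\RR\frac{dw}{2\pi}\,G(\vartheta_1^0,\vartheta_2^0)
=(\ell-n)\log(1-\kappa)
\]
The integrand is bounded and is $\lesssim L^2/w^2$, so restricting the
integral to $W$ changes it by $\lesssim L^{15/16}$. We now fix $c<1/40$ so
small that all these errors add up to at most $L^{39/40}$. Lemmas
{\bf \ref{lem1}} and {\bf \ref{lem3}} give
\begin{equation}
\label{main}
\frac1L\log|Z(\kappa)|\leq V_L(\kappa)+L^{-1/40},\qquad|\kappa|\leq1-\eta
\end{equation}
where
\[
V_L(\kappa)=\frac1L\re\int_W\frac{dw}{2\pi}
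\big[G(\vartheta_1,\vartheta_2)-G(\vartheta_1^0,\vartheta_2^0)\big]
\]
This function is harmonic in the unit disc and vanishes at $0$.

\subsection{Convergence of $V_L$}
Expanding the transfer matrix at large $w$ on a state of spin $\rho/2$,
\[
\frac{t(w)}{2w^N}=1-\frac{\rho^2+2\rho-3N}{8w^2}+O\Big(\frac{L^3}{|w|^3}\Big)
\]
Hence $\vartheta_j=|\vartheta_j^0|+O(|x|^{-3/2})$ for $w=Lx\in W$ and
$|x|$ large. On the closed disc, $\Li_2$ has modulus of continuity
$O(\varepsilon\log(1/\varepsilon))$. So the integrand of $V_L$ is
$O(\min(1,|x|^{-5/4}))$, uniformly in $L$ and in $|\kappa|\leq1$. By
dominated convergence, $V_L\to V$ uniformly on the closed disc. In
particular, $V$ is continuous there, harmonic inside, and $V(0)=0$.

\subsection{Proof of Theorem \ref{thm1}}
By Equations ({\bf \ref{main}}) and ({\bf \ref{reflection}}),
$\frac1L\log|Z(\kappa)|\leq V(\kappa/|\kappa|)+o(1)$ on both boundary
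circles of the thin annulus $1-\eta\leq|\kappa|\leq(1-\eta)^{-1}$.
Approximate $V$ uniformly on the unit circle by a harmonic polynomial. The
maximum principle extends the bound to the annulus, which proves part
{\bf 1}.

Since $Z(0)=1$, the mean of $\log|Z|$ over any circle $|\kappa|=r$ is
non-negative, while the mean of $V$ is zero. Together with part {\bf 1},
this proves part {\bf 2}. At $r=1$, Jensen's formula shows that the sum of
$\log(1/|\kappa|)$ over the zeros in the disc is $o(L)$. With
\Eq{reflection}, this proves part {\bf 3}.
\myEnd

\subsection{Two consequences}
First, by part {\bf 1} and \Eq{reflection}, for each $\varepsilon>0$ there
is $r>0$ such that, for large $L$ and complex $\theta$,
\begin{equation}
\label{near}
|Z(e^{i\theta})|\leq e^{L(V(1)+\varepsilon)},\qquad|\theta|\leq r
\end{equation}
Second, on $|\kappa|=1-\eta$, the gap between the two sides of \Eq{main}
is non-negative and has mean at most $L^{-1/40}=o(\eta)$. It is therefore
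$o(1)$ at some point of the arc $|\arg\kappa|\leq\eta$. So there are
complex numbers $\theta_L$ such that
\begin{equation}
\label{point}
|\theta_L|\leq3L^{-c},\qquad|Z(e^{i\theta_L})|=e^{LV(1)+o(L)}
\end{equation}

\section{Removing the twist from the norm}
\label{s6}

Theorem {\bf \ref{thm1}} bounds the norm from above. For the lower bound,
we show that the norm controls the low-order derivatives of $Z$ at
$\kappa=1$.

\subsection{Additional rapidities}

\begin{myLemma}
\label{lem4}
For a Bethe state with $n$ roots on $N$ sites, and $k\leq N-2n$,
\[
\epsilon_u\,Z_N(\{u\}\cup\{u\}\cup\{w_1,\dots,w_k\};1)
=\frac1{k!}\,\langle u|(S^+)^kB(w_1)\cdots B(w_k)|u\rangle
\]
\end{myLemma}

\myProof
Let $X=\prod_jB(u_j)$ and
$\zeta_k=\langle0|(S^+)^{2n+k}X/(2n+k)!$, which is a covector on the
sector with $n+k$ magnons. By Equations ({\bf \ref{pdw}}) and
({\bf \ref{km}}), $\epsilon_u\zeta_0=\langle u|$. Since $X$ commutes with
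$S^-$, we have $\zeta_kS^-=(\rho-k+1)\zeta_{k-1}$. The covectors
$\langle u|(S^+)^k/k!$ obey the same relation. So the difference
$\epsilon_u\zeta_k-\langle u|(S^+)^k/k!$ is annihilated by $(S^-)^k$.

Under the adjoint action, $X$ has components of spin at most $n$. Hence
the difference has components of spin at least $N/2-n$ only. On these,
$(S^-)^k$ is injective from $n+k$ to $n$ magnons, so the difference
vanishes. Apply it to $B(w_1)\cdots B(w_k)|u\rangle$ and use \Eq{pdw}.
\myEnd

\subsection{Derivatives in the twist}

\begin{myLemma}
\label{lem5}
Let $\{z\}$ consist of $n$ rapidities, with $n$, $\ell$ and all $|z_j|$ of
order at most $L$. Write
$Z_\ell(\{z\};e^{i\theta})=\sum_ka_k\theta^k$. For $k\leq\ell-n$,
\[
|a_k|\leq L^{c_3k}\max_{j\leq k}\ \sup_{|w_1|=\dots=|w_j|=L^4}
|Z_\ell(\{z\}\cup\{w_1,\dots,w_j\};1)|
\]
\end{myLemma}

\myProof
Let $\lambda_w(g)=g(w)-f(w)g(w+i)$, and let $\Delta$ denote a Vandermonde
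determinant. For a set $I$ of $n$ non-negative integers, put
$\pi_I=\det(\lambda_{z_b}(z^a))_{a\in I}/\Delta\{z\}$. From \Eq{Z},
\[
Z_\ell(\{z\};e^{i\theta})=e^{-\theta\sum_bz_b}\,
\frac{\det\big(\lambda_{z_b}(e^{\theta z}z^{a})\big)_{0\leq a<n}}{\Delta\{z\}}
\]
The $j$-th derivative of the fraction at $\theta=0$ is a sum of at most
$n^j$ terms $\pm\pi_I$, where $I\subset\{0,\dots,n+j-1\}$ has sum
$\binom n2+j$. Since $\sum_bz_b=O(L^2)$, it is enough to bound these
$\pi_I$.

Laplace expansion of \Eq{Z}, with $j$ additional rapidities, gives
\[
Z_\ell(\{z\}\cup\{w\};1)\,\Delta\{w\}\prod_{b}Q(w_b)
=\sum_I\pm\,\pi_I\det\big(\lambda_{w_b}(z^a)\big)_{a\notin I}
\]
where $I$ runs over the $n$-subsets of $\{0,\dots,n+j-1\}$. Let
$\Lambda=L^4$. For $|w|=\Lambda$ and $a<\ell$,
\[
\lambda_w(z^a)=i(\ell-a)w^{a-1}\big(1+O(L^{-2})\big)
\]
After division by $i(\ell-a)\Lambda^{a-1}$, these functions have Gram
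matrix at least $1/4$ for the uniform probability measure on the circle.
Take $L^2$ norms on the $j$-dimensional torus. The norm of the right side
is at least $2^{-j}\sqrt{j!}\,|\pi_I|\prod_{a\notin I}\Lambda^{a-1}$, for
each $I$. On the left, $\Delta\{w\}$ has norm
$\sqrt{j!}\,\Lambda^{\binom j2}$, and $|Q(w_b)|\leq2\Lambda^n$. For the
sets that we need, $\sum_{a\notin I}a=nj+\binom j2-j$. Hence
$|\pi_I|\leq(2\Lambda)^{2j}\sup|Z_\ell(\{z\}\cup\{w\};1)|$.
\myEnd

\subsection{Proof of Theorem \ref{thm2}}
Take $\{v\}=\{u\}$ and $L_2=\ell=L_1$. Properties {\bf A}--{\bf C} hold,
with $p_3=0$, and $|Z(1)|=\langle u|u\rangle$. Since $\|S^+\|\leq L_1$ and
$\|B(w)\|\leq2$ for $|w|=L^4$, Lemmas {\bf \ref{lem4}} and
{\bf \ref{lem5}} give
\[
|a_k|\leq L^{c_4k}\langle u|u\rangle,\qquad k\leq\rho_1
\]
Fix $\varepsilon>0$ and let $k_0=\lceil3\varepsilon L/(c\log L)\rceil$,
which is less than $\rho_1$ for large $L$. By \Eq{near} and Cauchy's
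estimate,
\[
\sum_{k>k_0}|a_k\theta_L^k|\leq2\,(3L^{-c}/r)^{k_0}e^{L(V(1)+\varepsilon)}
=e^{L(V(1)-2\varepsilon)+o(L)}
\]
By \Eq{point}, the terms with $k\leq k_0$ must add up to
$e^{LV(1)+o(L)}$. They are bounded by
$(k_0+1)L^{c_4k_0}\langle u|u\rangle$. Therefore
\[
\liminf\frac1L\log\langle u|u\rangle\geq V(1)-3c_4\varepsilon/c
\]
As $\varepsilon$ is arbitrary, Theorem {\bf \ref{thm1}} shows that the
limit exists and equals $V(1)$. To evaluate it, we use
\begin{equation}
\label{b}
b(\theta):=\re\Li_2(e^{i\theta})-\frac{\pi^2}6
=\frac{\theta^2}4-\frac{\pi|\theta|}2,\qquad|\theta|\leq2\pi
\end{equation}
Here $\sum_{\pm\pm}b(\pm p_1\pm p_1)=2b(2p_1)=-2p_1(\pi-p_1)$, which gives
the stated formula.
\myEnd

\section{From dilogarithms to triangle inequalities}
\label{s7}

\subsection{A piecewise linear identity}

\begin{myLemma}
\label{lem6}
For $p_1,p_2,p_3\in[0,\pi]$,
\[
\sum_{\pm\pm}b(p_3\pm p_1\pm p_2)-\sum_{j=1}^3b(2p_j)=-\pi\delta
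\]
\end{myLemma}

\myProof
Up to sign, the four angles are $s=p_1+p_2+p_3$ and
$s_j=s-2p_j\in[-\pi,2\pi]$. Their squares add up to $\sum_j(2p_j)^2$, and
$\sum_js_j=s$. If $s\leq2\pi$, then by \Eq{b} the left side is
$-\frac\pi2\sum_j(|s_j|-s_j)$, and at most one $s_j$ is negative. If
$s>2\pi$, all $s_j$ are positive, and
$b(s)=b(s-2\pi)=s^2/4-\pi s/2-\pi(s-2\pi)$. In both cases we get
$-\pi\delta$.
\myEnd

\subsection{Proof of Theorem \ref{thm3}}
Let $\nu_1$ and $\nu_2$ be the limits in Theorem {\bf \ref{thm2}} for the
two states, and let $\delta^0$ be \Eq{defect} at the angles $p_j^0$,
reduced to $[0,\pi]$. The left side of Lemma {\bf \ref{lem6}} is even and
$2\pi$-periodic in each angle. Hence
\[
V(1)-\frac{\nu_1+\nu_2}2=-\frac12\int_\RR(\delta-\delta^0)\,dx
\]
By the selection rule, $\delta^0$ vanishes for large $|x|$. By scaling,
for $a\geq0$ and $X\to\infty$,
\[
\int_{-X}^Xb(a/x)\,dx=\pi a\log a+a(\gamma-\pi\log X)+o(1)
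\]
with a constant $\gamma$. Apply this to the seven terms of Lemma
{\bf \ref{lem6}}. The terms linear in $a$ cancel, because
$m+m_{12}+m_{13}+m_{23}=\rho_1+\rho_2+\rho_3$. By Stirling's formula, what
remains is $\int\delta^0dx=-\lim\frac1L\log\Theta$. Thus
\[
V(1)-\frac{\nu_1+\nu_2}2+\lim\frac{\log\Theta}{2L}
=-\frac12\int_\RR\delta\,dx
\]
The inequality now follows from part {\bf 1} of Theorem {\bf \ref{thm1}}.
The equality follows from part {\bf 2} and the continuity of $V$.
\myEnd

\subsection{The contour formula}
Pass to a subsequence along which the roots of the two states, divided by
$L$ and given mass $1/L$, converge to measures $\mu_1$ and $\mu_2$. Let
$l_j=\lim L_j/L$, $s=\lim\ell/L$ and $\mu=\mu_1+\mu_2$. Set
\[
q(x)=-\frac sx+\int\frac{d\mu(x')}{x-x'}
\]
and let $\Gamma$ be a positively oriented contour that surrounds the
support of $\mu$ but not $0$.

\begin{myLemma}
\label{lem7}
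For small $|\kappa|$,
$\ V(\kappa)=\re\oint_\Gamma\frac{dx}{2\pi}\Li_2(\kappa e^{iq(x)})$.
\end{myLemma}

\myProof
We compare the coefficients of $\kappa^k/k^2$. In \Eq{V}, the integrand is
$F-F^0$, where $F=4e^{ikp_3}\cos kp_1\cos kp_2$ and $F^0$ is the same at
$p_j^0$. This difference is holomorphic for $x\neq0$, and is $O(x^{-2})$
at infinity. Near $0$, the definition of $t$ allows us to take
$p_j=l_j/2x-\int d\mu_j(x')/(x-x')$. Then three of the four exponentials
in $F$ are bounded in the lower half-plane near $0$. The fourth is
$e^{ikq}$, which is bounded in the upper half-plane near $0$. The same
holds for $F^0$, with $q^0=-\lim m_{12}/Lx$ in place of $q$.

Indent the real line below $0$ for the first three terms and above $0$ for
the fourth, and close the contour downwards. What is left is the integral
of $e^{ikq}-e^{ikq^0}$ clockwise around $0$. This function is $O(x^{-2})$
at infinity, so the integral equals $\oint_\Gamma e^{ikq}dx$.
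\myEnd

This is the formula of \cite{GSV, K1, K2}. So \Eq{V} is its continuation
along the radius from $\kappa=0$ to $\kappa=1$, and Theorem
{\bf \ref{thm1}} shows that this is the correct branch for every sequence
of states that satisfies {\bf A}--{\bf C}.

\section{Remarks}
\label{s8}

\subsection{Summary of results}
We wrote the pDWPF of two Bethe states as a Fredholm determinant whose
kernel involves only the eigenvalues of fused transfer matrices. From it,
we obtained the classical limit of the pDWPF as a function of the twist,
the concentration of its zeros on the unit circle, and the classical limit
of the norm. In the structure constant, the dilogarithms cancel and leave
the defect in the triangle inequalities. Cuts, mode numbers and
condensates never enter the argument.

\subsection{The value at zero twist}
At $\kappa=1$ exactly, we have proved a limit for the norm, but only an
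upper bound for $C$. Equality cannot hold for every sequence. For example,
take $L_1=L$ even, one root $u=\frac12\cot(2\pi/L)$, $\{v\}=\emptyset$ and
$L_2=\ell=L/2$. Then $Z(1)=1-f(u)=0$. We expect equality for most values
of $\ell$, but we have not proved this.

\subsection{Higher rank}
No determinant of the type used here is available for $SU(N)$ chains with
$N\geq3$, a problem raised in \cite{FW}. However, the exponent in Theorem
{\bf \ref{thm3}} makes no reference to a determinant. It is natural to ask
whether the same statement holds in higher rank, with $\delta$ replaced by
the violation of the inequalities that decide when three conjugacy classes
of $SU(N)$ contain matrices whose product is the identity.

\end{document}
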